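\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat*{\section}{\centering\bfseries\small\MakeUppercase}
\titleformat*{\subsection}{\normalsize\bfseries}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\large\textbf{A SHORT PROOF OF TRANSCENDENCE FOR\\ CONJUGACY GROWTH IN DIHEDRAL ARTIN GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciobanu and Crowe proved that every dihedral Artin group $G(m)$, $m\geq 3$, has transcendental conjugacy growth series over its free product generators. In this paper we give a short proof of their theorem which treats all $m$ at once and uses no classification of geodesics. We sort the conjugacy classes by their images in a free product of two cyclic groups, and find that the series differs from an explicit rational function by a term that diverges logarithmically. The same argument applies to the groups of non-trivial torus knots.

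\medskip
\noindent 2020 Mathematics Subject Classification: 20E45, 20F36, 05A15.

\noindent\emph{Keywords}: Conjugacy growth, dihedral Artin groups, torus knot groups, transcendental series.
\end{abstract}

\section{Introduction}

Given a group $G$ and a finite generating set $X$, write $c(n)$ for the number of conjugacy classes whose shortest elements have length $n$. The power series $C(z)=\sum_{n\geq 0}c(n)z^n$ is the \emph{conjugacy growth series} of $(G,X)$. It is rational when $G$ is virtually abelian \cite{Evetts}. It is transcendental for non-elementary hyperbolic groups \cite{AC} and, over the standard generators, for the Baumslag--Solitar groups $\mathrm{BS}(1,k)$, $k\geq2$ \cite{CEH}; see \cite{GY,Rivin,Vandeputte} for related work. Ciobanu, Evetts and Ho proposed the following.

\begin{conj}[{\cite[Conjecture 7.2]{CEH}}]
A finitely presented group with algebraic conjugacy growth series is virtually abelian.
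\end{conj}

This paper concerns the dihedral Artin groups $G(m)=\langle a,b\mid aba\cdots=bab\cdots\rangle$, where both sides of the relation have length $m\geq 3$. We give a new proof of the main result of Ciobanu and Crowe \cite{CC}. The generating set in the statement is recalled in Definition~\ref{def:groups}.

\begin{thm}[{\cite[Theorem 1.2]{CC}}]\label{thm:main}
For every $m\geq 3$, the group $G(m)$ with its free product generating set has transcendental conjugacy growth series.
\end{thm}

This covers the braid group $B_3=G(3)$ and the groups $\mathrm{BS}(p,p)=G(2p)$. We obtain it as a special case of Theorem~\ref{thm:general}, which at no extra cost includes every group $\langle x,y\mid x^p=y^q\rangle$ with $p,q\geq 2$ and $(p,q)\neq(2,2)$.

The proof in \cite{CC} starts from the geodesic normal forms of Edjvet and Johnson \cite{EJ} and Fujii \cite{Fujii}. It treats four families of $m$ separately and divides the geodesics into as many as ten types. Conjugacy representatives are then found and counted type by type, and the resulting growth rates are compared.

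We avoid these steps by not determining the lengths of all conjugacy classes. The quotient of $G(m)$ by a central infinite cyclic subgroup is a free product, and the classes lying over a given class of the quotient are indexed by $\Z$. The shortest of them form an interval, and the length exceeds its minimum by at least the distance to that interval (Proposition~\ref{prop:length}). This one inequality is enough to show that $C(z)$, minus a rational function, diverges logarithmically at a point of the real axis, which an algebraic series cannot do. The only result we quote in the proof is the conjugacy theorem for free products.

Several ingredients come from earlier work. The idea of splitting off a rational summand, which arises because choices of signs compensate for counting up to cyclic permutation, is due to Ciobanu and Crowe \cite[Proposition 5.7]{CC}, who also use that proper powers are negligible. Our shortening moves are simple forms of the rewriting used for geodesics in \cite{CC,EJ,Fujii}. Counting cyclic words by a logarithm is classical, and appears for conjugacy growth in \cite{CHM,Rivin}. Lemma~\ref{lem:log} is an elementary instance of the transcendence criteria in \cite{Flajolet}. The other results of \cite{CC}, on the asymptotics of $c(n)$ and the language of conjugacy geodesics, are neither used nor reproved here.

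Section~\ref{sec:prel} fixes notation and gives the transcendence criterion. In Section~\ref{sec:reps} we list the conjugacy classes and bound their lengths, and in Section~\ref{sec:growth} we sum these bounds to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Conjugacy growth series}

All words are over $X=\{x^{\pm1},y^{\pm1}\}$, and $l(u)$ is the number of letters in a word $u$. We use the same symbol for a word and for the element it represents. The conjugacy class of $g$ is $[g]$, and $|[g]|$ is the least length of a word representing an element of $[g]$. Thus $C(z)=\sum_{[g]}z^{|[g]|}$. A power series is \emph{algebraic} if it is a root of a non-zero polynomial over $\Q(z)$, and \emph{transcendental} otherwise.

\begin{lemma}\label{lem:log}
Let $\rho>0$, and let $F\in\Q[[z]]$ converge for $|z|<\rho$. Suppose that $F(z)\to\infty$ and $F(z)=O\big(\log\frac{1}{\rho-z}\big)$ as $z\to\rho^-$ along the real axis. Then $F$ is transcendental.
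\end{lemma}

\begin{proof}
Suppose that $\sum_{i=0}^d a_i(z)F(z)^i=0$, with $a_i\in\R[z]$ not all zero. After dividing by a power of $\rho-z$, we may assume that some $a_i(\rho)\neq0$. As $z\to\rho^-$,
\[
\sum_{i=0}^d a_i(\rho)F(z)^i=\sum_{i=0}^d\big(a_i(\rho)-a_i(z)\big)F(z)^i=O\big((\rho-z)F(z)^d\big)\longrightarrow0 .
\]
But a non-zero polynomial does not tend to $0$ when its argument tends to infinity.
\end{proof}

\subsection{Dihedral Artin groups and their quotients}

\begin{defn}\label{def:groups}
For integers $p,q\geq2$, put
\[
G_{p,q}=\langle x,y\mid x^p=y^q\rangle,\qquad G_{p,\infty}=\langle x,y\mid y^{-1}x^py=x^p\rangle .
\]
For $m=2k+1$ we have $G(m)=G_{2,m}$, with $x=(ab)^ka$ and $y=ab$. For $m=2p$ we have $G(m)=G_{p,\infty}$, with $x=ab$ and $y=a$. In either case $X$ is the \emph{free product generating set} of \cite{CC}.
\end{defn}

From now on $G=G_{p,q}$, where $2\leq p<\infty$, $2\leq q\leq\infty$ and $(p,q)\neq(2,2)$. The element $\Delta=x^p$ is central, and
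\[
H=G/\langle\Delta\rangle
\]
is the free product of cyclic groups of orders $p$ and $q$, generated by the images of $x$ and $y$. Setting $h(x)=1/p$ and $h(y)=1/q$, with $1/\infty=0$, defines a homomorphism $h\colon G\to\Q$ such that $h(\Delta)=1$.

A product $g_1\cdots g_n$ of non-trivial elements of the factors of a free product is \emph{cyclically reduced} if $n\leq1$, or if cyclically adjacent terms lie in different factors.

\begin{thm}[{\cite[Theorem IV.1.4]{LS}}]\label{thm:free}
Every element of a free product is conjugate to a cyclically reduced product. Two conjugate cyclically reduced products have the same number $n$ of terms. If $n\geq2$, they differ by a cyclic permutation of the terms. If $n=1$, they lie in the same factor and are conjugate in it.
\end{thm}

\section{Conjugacy representatives}\label{sec:reps}

\subsection{Classification of conjugacy classes}

\begin{defn}
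The \emph{standard powers} are the words $x^a$ and $y^b$ with
\[
-p/2<a\leq p/2,\qquad -q/2<b\leq q/2,\qquad a,b\neq0 .
\]
The powers $x^{p/2}$ and $y^{q/2}$, which exist when $p$, respectively $q$, is an even integer, are called \emph{ties}. A \emph{syllable} is a product $x^ay^b$ of two standard powers. Let $\Sigma$ be the set of syllables, and $\Sigma^+$ the set of non-empty products of syllables. For $w\in\Sigma^+$, let $r(w)$ be its number of syllables; a \emph{rotation} of $w$ is a cyclic permutation of these syllables.

A \emph{standard word} is the empty word, a standard power, or a word in $\Sigma^+$. For a standard word $w$, let $t(w)$ be the number of ties occurring in $w$.
\end{defn}

\begin{lemma}\label{lem:classes}
Every conjugacy class of $G$ has the form $[w\Delta^{-j}]$, with $w$ a standard word and $j\in\Z$. The class determines $j$, and determines $w$ up to rotation.
\end{lemma}

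\begin{proof}
The standard powers represent each non-trivial element of the two factors of $H$ exactly once, and these factors are abelian. By Theorem~\ref{thm:free}, each conjugacy class of $H$ therefore contains a standard word, unique up to rotation. So every $g\in G$ is conjugate to some $w\Delta^{-j}$, where $[g]$ determines $w$ up to rotation. Finally $j=h(w)-h(g)$, and $h$ is constant on conjugacy classes.
\end{proof}

Conversely, rotating $w$ does not change $[w\Delta^{-j}]$, $l(w)$ or $t(w)$.

\subsection{Lengths of conjugacy classes}

\begin{prop}\label{prop:length}
Let $w$ be a standard word, let $j\in\Z$, and let $d$ be the distance from $j$ to the interval $[0,t(w)]$. Then
\[
|[w\Delta^{-j}]|\geq l(w)+d,
\]
with equality if $d=0$.
\end{prop}

\begin{proof}
Replacing a tie by its inverse preserves the length of a word and multiplies the element it represents by $\Delta^{-1}$. So if $0\leq j\leq t(w)$, then $w\Delta^{-j}$ is represented by a word of length $l(w)$. It remains to prove the inequality.

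Let $u$ be any word representing an element of $[w\Delta^{-j}]$. Allowing cyclic permutations of letters between steps, apply the following moves for as long as possible.
\begin{itemize}
\item[(R1)] Delete a subword $ss^{-1}$, where $s\in X$.
\item[(R2)] Replace a subword $x^{\pm e}$ with $e>p/2$ by $x^{\pm(e-p)}$, or a subword $y^{\pm e}$ with $e>q/2$ by $y^{\pm(e-q)}$.
\end{itemize}
Each move shortens the word, and multiplies the element it represents by $1$ or $\Delta^{\pm1}$. Hence the process stops, after $N$ moves say, at a word $v$ such that
\[
l(u)\geq l(v)+N\qquad\text{and}\qquad [v]=[w\Delta^{-i}]\ \text{ for some $i$ with } |i-j|\leq N .
\]
After a cyclic permutation, $v$ is empty, a single power, or a product $x^{a_1}y^{b_1}\cdots x^{a_r}y^{b_r}$. As no move applies, its exponents are non-zero and have absolute value at most $p/2$ for $x$ and at most $q/2$ for $y$. So $v$ is obtained from a standard word $w'$ by inverting some number $i'$ of its ties, and $[v]=[w'\Delta^{-i'}]$. By Lemma~\ref{lem:classes}, $w'=w$ up to rotation and $i'=i$. Thus $l(v)=l(w)$ and $0\leq i\leq t(w)$. The latter gives $N\geq d$, and so $l(u)\geq l(w)+d$.
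\end{proof}

For a standard word $w$, the classes of $G$ lying over the class of $w$ in $H$ contribute
\[
P_w(z)=\sum_{j\in\Z}z^{|[w\Delta^{-j}]|}
\]
to the series $C(z)$.

\begin{cor}\label{cor:fibre}
For every standard word $w$ and $0<z<1$,
\[
\big(t(w)+1\big)z^{l(w)}\leq P_w(z)\leq\Big(t(w)+\frac{1+z}{1-z}\Big)z^{l(w)} .
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:length}, the $t(w)+1$ terms with $0\leq j\leq t(w)$ are equal to $z^{l(w)}$, and the other terms sum to at most $2(z+z^2+\cdots)z^{l(w)}$.
\end{proof}

\begin{exmp}
In $G(3)=G_{2,3}$ the syllables are $xy$ and $xy^{-1}$, and $x$ is a tie. The word $w=xyxy^{-1}$ has $t(w)=2$. Over its class lie three classes of length $4$, represented by $xyxy^{-1}$, $x^{-1}yxy^{-1}$ and $x^{-1}yx^{-1}y^{-1}$, and all the others are longer.
\end{exmp}

\section{Conjugacy growth}\label{sec:growth}

Define
\[
S(z)=\sum_{\sigma\in\Sigma}z^{l(\sigma)},\qquad T(z)=\sum_{\sigma\in\Sigma}t(\sigma)z^{l(\sigma)} .
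\]
These are polynomials if $q<\infty$, and polynomial multiples of $2z/(1-z)$ if $q=\infty$. So they are rational and converge for $|z|<1$. There are $(p-1)(q-1)\geq2$ syllables, so $S$ increases on $[0,1)$ from $0$ to a limit in $[2,\infty]$. Let $\rho\in(0,1)$ be the point with $S(\rho)=1$. Since $S'(\rho)>0$, we have
\begin{equation}\label{eq:L}
L(z):=\log\frac{1}{1-S(z)}=\log\frac{1}{\rho-z}+O(1)\qquad\text{as } z\to\rho^- .
\end{equation}

\begin{prop}\label{prop:estimate}
Let $K=\frac{1+\rho}{1-\rho}$. There is a constant $B$ such that, for all $0<z<\rho$,
\[
L(z)\leq C(z)-\frac{T(z)}{1-S(z)}\leq KL(z)+B .
\]
\end{prop}

\begin{proof}
All the sums below have non-negative terms, so they may be rearranged freely. We compare $C(z)$ with
\[
A(z)=\sum_{w\in\Sigma^+}\frac{P_w(z)}{r(w)} .
\]
Both $l$ and $t$ are additive over syllables. Summing over the words with exactly $r$ syllables therefore gives
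\[
\sum_{r(w)=r}z^{l(w)}=S(z)^r,\qquad \sum_{r(w)=r}t(w)z^{l(w)}=r\,T(z)S(z)^{r-1}.
\]
Divide by $r$, sum over $r\geq1$ and apply Corollary~\ref{cor:fibre} to obtain
\[
\frac{T(z)}{1-S(z)}+L(z)\leq A(z)\leq\frac{T(z)}{1-S(z)}+KL(z).
\]

It remains to show that $C(z)-A(z)$ is non-negative and bounded on $(0,\rho)$. By Lemma~\ref{lem:classes}, $C(z)$ is the sum of $P_w(z)$ over all standard words $w$, taken up to rotation. A word $w\in\Sigma^+$ has at most $r(w)$ distinct rotations, and exactly $r(w)$ unless $w=v^n$ for some $v\in\Sigma^+$ and $n\geq2$. Hence
\[
0\leq C(z)-A(z)\leq\sum_{w\in\mathcal E}P_w(z),
\]
where $\mathcal E$ consists of the empty word, the standard powers and these words $v^n$.

Fix $\theta$ with $\rho<\theta<\sqrt\rho$. Since $t(w)\leq l(w)$, Corollary~\ref{cor:fibre} gives
\[
P_w(z)\leq\big(l(w)+K\big)\rho^{l(w)}\leq M\theta^{l(w)},
\]
for a constant $M$ independent of $w$ and of $z\in(0,\rho)$. There are at most four standard powers of each length, so
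\[
\sum_{w\in\mathcal E}\theta^{l(w)}\leq\frac{4}{1-\theta}+\sum_{v\in\Sigma^+}\sum_{n\geq2}\theta^{n\,l(v)}\leq\frac{1}{1-\theta}\Big(4+\sum_{r\geq1}S(\theta^2)^r\Big).
\]
This is finite, because $S(\theta^2)<S(\rho)=1$.
\end{proof}

\begin{thm}\label{thm:general}
Let $2\leq p<\infty$ and $2\leq q\leq\infty$, with $(p,q)\neq(2,2)$. Then $(G_{p,q},X)$ has transcendental conjugacy growth series.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:estimate} and \eqref{eq:L}, the power series $F=C-T/(1-S)$ converges for $|z|<\rho$ and satisfies the hypotheses of Lemma~\ref{lem:log}. So $F$ is transcendental. As $T/(1-S)$ is rational, $C$ is transcendental too.
\end{proof}

Theorem~\ref{thm:main} follows by taking $(p,q)=(2,m)$ for odd $m$, and $(p,q)=(m/2,\infty)$ for even $m$.

\begin{rmk}
For $G(m)$, ties exist precisely when $m\not\equiv2\pmod4$. In that case $T(\rho)>0$, and the logarithmic term in Proposition~\ref{prop:estimate} is hidden behind a simple pole; for instance, $S(z)=T(z)=2z^2$ for $G(3)$. When $m\equiv2\pmod 4$ we have $T=0$, and $C(z)$ itself diverges logarithmically. This matches the two orders of growth of $c(n)$ found in \cite{CC}, namely $\rho^{-n}$ and $\rho^{-n}/n$.
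\end{rmk}

\begin{rmk}
The pair $(2,2)$ must be excluded from Theorem~\ref{thm:general}. The Klein bottle group $G_{2,2}$ is virtually abelian, so its conjugacy growth series is rational by \cite{Evetts}.
\end{rmk}

\end{document}
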